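\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathscr U}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Orbc}{\hat{\mathcal O}}
\newcommand{\Sym}{\mathrm S}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
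\DeclareMathOperator{\hgt}{ht}

\title{Optimal Topologies for Wick-type Star Products\\ on Coadjoint Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every semisimple coadjoint orbit and every polarization, all values of $\hbar$ and $R$ for which the Alekseev-Lachowska star product is continuous in the quotient-$T_R$-topology. For $R>0$ continuity holds if and only if the underlying flag manifold is Hermitian symmetric. We also prove that the quotient-$T_0$-topology is optimal: every invariant Fr\'echet space of distributions on a compact orbit to which the product extends continuously consists of functions that are holomorphic on the whole complexified orbit.
\end{abstract}

\tableofcontents

\section{Introduction}

A formal star product \cite{BFFLS} is a power series in the deformation parameter, and in general this series diverges. One way to obtain honest algebras is to start from a class of polynomials on which the product makes sense for numerical values of $\hbar$, to find a locally convex topology in which it is continuous, and to complete. The standard candidates are the $T_R$-topologies of \cite{Wal}, whose completions are spaces of entire functions, of order $1/R$ if $R>0$. See \cite{EHW,Heins} for recent developments. The coarser the topology, the larger the resulting algebra.

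Coadjoint orbits carry star products of Wick type, constructed by Karabegov \cite{Kar} and by Alekseev and Lachowska \cite{AL}. Esposito, Schmitt and Waldmann \cite{ESW} showed that the two constructions coincide. They also proved that on the 2-sphere the product is continuous in the quotient-$T_R$-topology for all $R\ge0$, provided $\hbar$ is not a pole. Related results for hyperbolic discs and projective spaces are in \cite{KRSW,SS,HMRS}. The most general result known to us is due to Schmitt \cite{Sch}. On the complexification $\Orbc$ of any semisimple orbit, he proves continuity for locally uniform convergence, which is the case $R=0$. This holds for all $\hbar$ outside a countable set that comes from the denominators of an explicit formula, and it makes $\Hol(\Orbc)$ a Fr\'echet algebra.

Two questions remain. Does the theorem of \cite{ESW} extend to all orbits for $R>0$? And can $\Hol(\Orbc)$ be enlarged by a better choice of topology? We answer both. Let $\Orbc=G\lambda$ be a non-zero semisimple coadjoint orbit of a complex semisimple group $G$, polarized by a parabolic subgroup $P$, and let $\Orb=K\lambda\cong G/P$ be its compact form. This includes all orbits of compact semisimple groups, with all their invariant complex structures.

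\begin{maintheorem}\label{main:range}
The poles of the star product $*_\hbar$ on $\Pol(\Orbc)$ are exactly the numbers $\hbar\neq0$ for which the generalized Verma module of highest weight $\lambda/\hbar$ is reducible. For every other $\hbar\ne0$ the following holds.
\begin{enumerate}
\item For $R=0$ the product is continuous in the quotient-$T_R$-topology.
\item For $R>0$ it is continuous in the quotient-$T_R$-topology if and only if $G/P$ is biholomorphic to a Hermitian symmetric space.
\item For $R<0$ the quotient-$T_R$-topology is indiscrete.
\end{enumerate}
\end{maintheorem}

Part \textit{i.)} is Schmitt's theorem with the exceptional set made exact, and we prove it by a variant of his method. The link between poles and reducibility is familiar from \cite{AL,KST}. The main new statement is \textit{ii.)}. It extends the full range $R\geq0$ of \cite{ESW} to Grassmannians, quadrics and all other compact Hermitian symmetric spaces, and it shows that no further extension is possible. For instance, on the regular orbits of $\mathrm{SU}(3)$ continuity fails for every $R>0$ and every $\hbar\neq 0$. Since a real semisimple orbit has the same polynomials as its complexification, the theorem applies to non-compact real forms as well.

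\begin{maintheorem}\label{main:optimal}
Suppose that $\hbar\neq0$ is not a pole. Among all locally convex topologies on $\Pol(\Orb)$ that are defined by $K$-invariant seminorms and make $*_\hbar$ and one point evaluation continuous, the quotient-$T_0$-topology is the coarsest.
\end{maintheorem}

The point evaluation can be replaced by a much weaker condition, see Theorem~\ref{theo:optimal}. It follows that $\Hol(\Orbc)$ is the largest invariant Fr\'echet algebra of distributions on $\Orb$ whose product extends $*_\hbar$. In particular the product has no continuous extension to the smooth or to the real analytic functions. We know of no earlier result of this kind, even for the 2-sphere. Note that \cite{HMRS} does extend the product on the sphere to larger function spaces, but as a module structure. Our proof first uses high star powers on embedded 2-spheres. Star powers also serve as an obstruction to convergence, for the Moyal product, in \cite{Tat}. A Liouville argument then passes from these spheres to the whole orbit.

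Section~\ref{sec:prelim} collects the facts we need about orbits, the star product and the topologies, and proves part \textit{iii.)} of Main Theorem~\ref{main:range}. The poles and part \textit{i.)} are treated in Section~\ref{sec:zero}, and part \textit{ii.)} in Section~\ref{sec:positive}. Main Theorem~\ref{main:optimal} is proved in Section~\ref{sec:optimal}.

\subsubsection*{Notation}
Continuity of a product means joint continuity. The letters $C$ and $c$ denote positive constants that may change from line to line. We fix a $K$-invariant Hermitian norm on $\lie g^*$ and write $\jap z=1+|z|$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken on the compact orbit, with its invariant probability measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coadjoint orbits and flag manifolds}

Let $G$ be a connected, simply connected, complex semisimple Lie group. Let $K$ be a maximal compact subgroup, $T\subseteq K$ a maximal torus and $\lie h$ the corresponding Cartan subalgebra of $\lie g$. Fix $0\ne\lambda\in\lie h^*$ and extend it by zero on the root spaces. Its stabilizer $L$ is a Levi subgroup, and $\Orbc=G\lambda\cong G/L$ is a smooth closed subvariety of $\lie g^*$. Choose a parabolic subgroup $P=LN^+$, so that $\lie g=\lie n^-\oplus\lie l\oplus\lie n^+$, and order the roots so that $\lie p$ contains all positive root spaces.

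We write $\alpha_i$, $H_i$, $\omega_i$ for the simple roots, simple coroots and fundamental weights, and put
\[
\lambda_i=\lambda(H_i),\qquad I=\{i\mid\lambda_i\ne0\}.
\]
A root $\alpha$ belongs to $\lie l$ if and only if $\lambda(H_\alpha)=0$, and this happens if and only if $\alpha$ is a combination of the $\alpha_i$ with $i\notin I$. If all $\lambda_i$ are real, then $\Orb=K\lambda$ is, up to a factor $\mathrm i$, a coadjoint orbit of $K$. The choice of $P$ is then the choice of an invariant complex structure.

The maps $x\mapsto x\lambda$ are isomorphisms of varieties from $N^\pm$ onto the affine spaces $\lambda+(\lie l\oplus\lie n^\pm)^\perp$. Since $G=KP$, we get
\begin{equation}\label{eq:fibres}
\Orbc=K\cdot(\lambda+\lie p^\perp).
\end{equation}
We regard $\Pol=\Pol(\Orbc)$ as a space of right $L$-invariant functions on $G$. Restriction identifies it with the space $\Pol(\Orb)$ of $K$-finite functions on $\Orb$. The linear function given by $E\in\lie g$ is denoted by $f_E$.

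Let $(\pi_\gamma,V_\gamma)$ be the irreducible representation of highest weight $\gamma$. Its dimension $D_\gamma$ grows polynomially in $|\gamma|$. We have $\Pol=\bigoplus_\gamma\Pol_\gamma$, where $\Pol_\gamma$ consists of the functions $f(g)=\tr(\pi_\gamma(g)A)$ for which the image of $A$ is fixed by $L$. For $g=k\mathrm e^Hk'$ with $k,k'\in K$ and $H\in\mathrm i\lie t$, put $\ell(g)=|H|$. The function $\ell$ is continuous, proper and subadditive, and $\|\pi_\gamma(g)^{\pm1}\|\le \mathrm e^{|\gamma|\ell(g)}$. By Schur orthogonality, every $f\in\Pol_\gamma$ satisfies
\begin{equation}\label{eq:schur}
N_f(g):=\Big(\int_K|f(kg)|^2\,\mathrm dk\Big)^{1/2}=D_\gamma^{-1/2}\|\pi_\gamma(g)A\|_{\mathrm{HS}},
\qquad |f(g)|\le D_\gamma \mathrm e^{|\gamma|\ell(g)}\|f\|_2 .
\end{equation}

We shall use the following classical result, see \cite{Oni,Dem}.

\begin{theorem}[Onishchik, Demazure]\label{theo:aut}
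Let $G$ be simple. The identity component of the automorphism group of $G/P$ is the adjoint group of $G$, with three exceptions: $\mathrm{Sp}(2n)$ acting on $\mathbb{CP}^{2n-1}$, $\mathrm{Spin}(2n+1)$ acting on the maximal isotropic subspaces, and $G_2$ acting on the 5-dimensional quadric. In these cases $P$ is maximal, and $G/P=\tilde G/\tilde P$ for a larger simple group $\tilde G$ and a parabolic subgroup $\tilde P$ with abelian nilradical.
\end{theorem}

The connected automorphism group of a product of flag manifolds is the product of those of the factors. Hence $G/P$ is biholomorphic to a Hermitian symmetric space if and only if, for each simple factor of $G$, either the nilradical is abelian or one of the three exceptions occurs. We then call the orbit \emph{symmetric}.

\subsection{The star product and its symbols}

Put $\nu=\lambda/\hbar$ and $\nu_i=\lambda_i/\hbar$. Let $M(\nu)=\U(\lie g)\otimes_{\U(\lie p)}\C_\nu$ be the generalized Verma module, $v$ its generator and $v^*$ the dual weight covector. With $S$ the antipode, the Shapovalov pairing is
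\[
(y,x)=\jap{v^*,S(x)yv},\qquad y\in\U(\lie n^-),\ x\in\U(\lie n^+).
\]
It splits into finite-dimensional blocks $\U(\lie n^-)_{-\beta}\times\U(\lie n^+)_\beta$, and each block is non-degenerate for all but finitely many $\hbar$ \cite[Proposition 3.1]{AL}. The pairing is non-degenerate exactly when $M(\nu)$ is irreducible. Let $\Omega$ be the countable set consisting of $0$ and all $\hbar$ for which $M(\nu)$ is reducible.

For $\hbar\notin\Omega$ choose dual bases $y_n$, $x_n$ of weight vectors with $y_0=x_0=1$, and let $F_\beta$ be the part of $\sum_n y_n\otimes x_n$ belonging to the block $\beta$. Let $\U(\lie g)$ act on functions on $G$ by left invariant differential operators. By \cite{AL}, see also \cite{ESW,Sch}, the finite sum
\[
f*h=f*_\hbar h=\sum_n(y_nf)(x_nh)
\]
defines an associative $G$-invariant product on $\Pol$, which depends rationally on $\hbar$. By invariance, $\Pol_\gamma*\Pol_{\gamma'}$ lies in the sum of those $\Pol_{\gamma''}$ for which $V_{\gamma''}$ occurs in $V_\gamma\otimes V_{\gamma'}$.

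For $u\in\U(\lie g)$ write $u_g=\Ad_{g^{-1}}u$, and let $E_g^+$ be the $\lie n^+$-component of $E_g$ for $E\in\lie g$. Define the symbol $\sigma(u)\in\Pol$ and the derivation $\xi_E$ of $\Pol$ by
\[
\sigma(u)(g)=\jap{v^*,u_gv},\qquad(\xi_Eh)(g)=-(E_g^+h)(g).
\]
On $\Orb\cong G/P$, the vector field $-\xi_E$ is the $(0,1)$-part of the vector field by which $E$ acts. Let $v_i\in V_{\omega_i}$ be a highest weight vector and $v_i^*$ the dual weight covector. For $i\in I$ put
\[
\Delta_i(s,g\lambda)=\jap{v_i^*,\mathrm e^{sE_g}v_i}.
\]
For compact orbits, the first part of the next lemma is contained in \cite[Section 3]{ESW}.

\begin{lemma}\label{lemma:symbols}
Let $\hbar\notin\Omega$, $E,Z\in\lie g$, $u,u'\in\U(\lie g)$ and $h\in\Pol$.
\begin{enumerate}
\item We have $\sigma(E)=f_E/\hbar$, $\ \sigma(E)*h=\sigma(E)h+\xi_Eh$, and $\sigma(u)*\sigma(u')=\sigma(uu')$.
\item As formal power series in $s$,
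\begin{gather}
\sigma(\mathrm e^{sE})=\prod_{i\in I}\Delta_i^{\nu_i},\qquad
\sigma(\mathrm e^{sE})*h=\sigma(\mathrm e^{sE})\,\mathrm e^{s\xi_E}h,\label{eq:exp}\\
(\mathrm e^{s\xi_E}f_Z)(g\lambda)=\sum_{i\in I}\lambda_i\,\frac{\jap{v_i^*,\mathrm e^{sE_g}Z_gv_i}}{\Delta_i(s,g\lambda)}.\label{eq:flow}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is immediate. For $y\in\U(\lie n^-)$ and $X\in\lie n^+$ we have $(y\sigma(u))(g)=\jap{v^*,u_gyv}$ and $(X\sigma(u))(g)=-\jap{v^*,Xu_gv}$. The former gives $(y_n\sigma(E))(g)=-(y_n,E_g^+)$ for $n\geq1$, which proves the formula for $\sigma(E)*h$. The latter then gives $\sigma(E)*\sigma(u)=\sigma(Eu)$, and associativity completes \textit{i.)}.

Next we claim that
\[
\sigma(\mathrm e^{sE}\mathrm e^{tZ})(g)=\prod_{i\in I}\jap{v_i^*,\mathrm e^{sE_g}\mathrm e^{tZ_g}v_i}^{\nu_i}.
\]
If all $\nu_i$ are non-negative integers, this holds because $\bigotimes_i v_i^{\otimes\nu_i}$ generates a quotient of $M(\nu)$. It holds in general because the Taylor coefficients of both sides are polynomials in $\nu$. Setting $t=0$ gives the first formula in \eqref{eq:exp}. By the Leibniz rule, $\mathrm e^{s(\sigma(E)+\xi_E)}h=(\mathrm e^{s(\sigma(E)+\xi_E)}1)\,\mathrm e^{s\xi_E}h$, which is the second. Finally, differentiate the claim at $t=0$ and compare with \eqref{eq:exp} for $h=\sigma(Z)$. This gives \eqref{eq:flow}.
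\end{proof}

For a set $J$ of nodes of the Dynkin diagram, let $G_J$ be the subgroup generated by the root subgroups of the $\pm\alpha_j$ with $j\in J$. Put $Z_J=\{t\in T\mid t^{\alpha_j}=1\text{ for all }j\in J\}$. Then $\Orbc_J=G_J\lambda$ is a translate of the coadjoint orbit of $G_J$ through $\lambda|_{\lie g_J}$, so it has its own star product. The next lemma is a form of the Harish-Chandra homomorphism.

\begin{lemma}\label{lemma:levi}
If $\hbar\notin\Omega$, then the product on $\Orbc_J$ is defined. If moreover $f\in\Pol$ is $Z_J$-invariant, then $(f*h)|_{\Orbc_J}=f|_{\Orbc_J}*h|_{\Orbc_J}$ for all $h\in\Pol$.
\end{lemma}

\begin{proof}
The blocks of the pairing for $G_J$ are the blocks for $G$ with $\beta$ in the span of the $\alpha_j$, $j\in J$. Let $y$ have weight $-\beta$. For $g\in G_J$ and $t\in Z_J$ we have $(yf)(g)=(yf)(tg)=(yf)(gt)=t^{-\beta}(yf)(g)$. So all other blocks contribute zero on $G_J$.
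\end{proof}

\subsection{The quotient-$T_R$-topologies}

Fix a basis of $\lie g$. For $\phi\in\Sym(\lie g)$ let $\|\phi_n\|_1$ be the sum of the moduli of the coefficients of its homogeneous part of degree $n$. The $T_R$-topology on $\Sym(\lie g)$ is defined by the norms $\sum_nn!^RC^n\|\phi_n\|_1$ with $C\ge1$. As in \cite{ESW}, the \emph{quotient-$T_R$-topology} is the induced topology on the quotient $\Pol$.

On vector spaces these topologies are known to express growth conditions \cite{Wal,Heins}. The passage to subvarieties is classical in spirit, compare \cite{DM}, and we include a proof.

\begin{proposition}\label{prop:growth}
For $R=0$ the quotient-$T_R$-topology is the topology of locally uniform convergence on $\Orbc$. For $R>0$ it is defined by the norms
\[
p_\varepsilon(f)=\sup_{z\in\Orbc}|f(z)|\exp(-\varepsilon|z|^{1/R}),\qquad\varepsilon>0 .
\]
For $R<0$ it is indiscrete.
\end{proposition}

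\begin{proof}
Let $R<0$. Since $\lambda$ is semisimple and non-zero, there is a homogeneous invariant polynomial $\chi$ of positive degree with $\chi(\lambda)=1$. All $\chi^n\phi$ represent the same function on $\Orbc$, and they tend to zero in the $T_R$-topology. Hence all quotient seminorms vanish.

Let $R\ge0$. The stated seminorms are continuous, because $|\phi_n(z)|\le(C|z|)^n\|\phi_n\|_1$ and, for $R>0$ and $a\geq 0$,
\begin{equation}\label{eq:sup}
\sup_{t\ge0}t^a\exp(-\varepsilon t^{1/R})=\big(aR/(\mathrm e\varepsilon)\big)^{aR}.
\end{equation}
For the converse choose a linear Noether normalization $\zeta\colon\Orbc\to\C^{\dim\Orbc}$ with $|z|\le C(1+|\zeta(z)|)$ on $\Orbc$. Since $\Orbc$ is smooth, $\Pol$ is a finite projective $\C[\zeta]$-module. By the Quillen-Suslin theorem it has a basis $b_1,\dots,b_m$.

Write $f=\sum_j\phi^j(\zeta)b_j$. Let $\operatorname{Tr}\colon\Pol\to\C[\zeta]$ be the sum over the fibres of $\zeta$, and let $D=\det(\operatorname{Tr}(b_ib_j))$, a non-zero polynomial. By Cramer's rule, $D\phi^j$ is a linear combination of the $\operatorname{Tr}(fb_i)$ with fixed polynomial coefficients. The Ehrenpreis-Malgrange inequality $\sup_{|\zeta|\le t}|\phi|\le C_D\sup_{|\zeta|\le t+1}|D\phi|$ and the Cauchy estimates therefore give
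\[
\|(\phi^j\circ\zeta)_n\|_1\le C^{n+1}t^{N-n}\sup_{z\in\Orbc,\ |z|\le Ct}|f(z)|\qquad(t\ge1),
\]
with $C$ and $N$ independent of $f$, $n$ and $t$. For $R=0$ take $t$ large and fixed. For $R>0$ take $t=(A(n+1))^R$ with $A$ large, and then take $\varepsilon$ so small that $\varepsilon(Ct)^{1/R}\le n+1$. Summing over $n$ bounds any given $T_R$-norm of $\phi^j\circ\zeta$ by one of the stated seminorms of $f$. Multiplication by a fixed representative of $b_j$ is $T_R$-continuous, so the claim follows.
\end{proof}

In particular, the completion of $\Pol$ for $R=0$ is $\Hol(\Orbc)$, as in \cite{Sch}.

\section{Poles and continuity for $R=0$}\label{sec:zero}

\begin{proposition}\label{prop:poles}
A number $\hbar_0\ne0$ lies in $\Omega$ if and only if $\hbar\mapsto(f*_\hbar h)(\lambda)$ has a pole at $\hbar_0$ for some $f,h\in\Pol$.
\end{proposition}

\begin{proof}
In bases independent of $\hbar$, the matrix of $F_\beta$ is the inverse of a matrix that is polynomial in $1/\hbar$. So $\hbar_0\in\Omega$ if and only if some entry of some $F_\beta$ has a pole at $\hbar_0$. Now $N^\pm$ are closed subvarieties of $\Orbc$, and $\C[N^\pm]$ is the graded dual of $\U(\lie n^\pm)$. We may therefore prescribe $f|_{N^-}$ and $h|_{N^+}$ so that $(f*_\hbar h)(\lambda)$ is any given entry. Conversely, $(f*_\hbar h)(\lambda)$ is always a finite linear combination of entries.
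\end{proof}

The next proof follows Schmitt \cite{Sch} in using the Casimir recursion of Ostapenko \cite{Ost}. We stop the recursion at a finite height, so that its vanishing denominators play no role.

\begin{theorem}\label{theo:zero}
For every $\hbar\notin\Omega$ the product $*_\hbar$ is continuous in the quotient-$T_0$-topology.
\end{theorem}

\begin{proof}
For each positive root $\alpha$ of $\lie g$ choose $X_\alpha\in\lie g_\alpha$ and $Y_\alpha\in\lie g_{-\alpha}$ that pair to $1$ under the Killing form. Let $\rho$ be half the sum of the positive roots. The Casimir element is scalar on $M(\nu)$, so $\sum_{\alpha>0}Y_\alpha X_\alpha$ acts on the weight space $M(\nu)_{\nu-\beta}$ by
\[
c_\beta=(\nu+\rho,\beta)-\tfrac12(\beta,\beta).
\]
There is $N\geq0$ such that $|c_\beta|\ge c\hgt(\beta)^2$ for every sum $\beta$ of positive roots with height $\hgt\beta>N$. For such $\beta$ the projections onto the weight spaces satisfy $\Pi_\beta=c_\beta^{-1}\sum_\alpha Y_\alpha\Pi_{\beta-\alpha}X_\alpha$.

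Let $u$ be a product of $Y_\alpha$'s and $u'$ a product of $X_\alpha$'s. Assign to $u\otimes u'$ the operator $m\mapsto\jap{v^*,S(u')m}uv$ on $M(\nu)$, and extend linearly. Then $F_\beta$ is sent to $\Pi_\beta$. Since the pairing is non-degenerate, a tensor is sent to zero only if it is a sum of terms in which $u$ or $u'$ ends in a root vector of $\lie l$. Such terms annihilate $\Pol\otimes\Pol$. Thus, as operators on $\Pol\otimes\Pol$,
\[
F_\beta=-c_\beta^{-1}\sum_{\alpha>0}(Y_\alpha\otimes X_\alpha)F_{\beta-\alpha}\qquad(\hgt\beta>N).
\]
Iterating, we find a finite set of indices $n$ and numbers $c_{n,w}$ with
\[
f*h=\sum_n\sum_wc_{n,w}\,(Y_wy_nf)(X_wx_nh).
\]
Here $w$ runs over the words in the positive roots, and $X_w$, $Y_w$ are the corresponding products. The heights occurring in the denominators of $c_{n,w}$ are distinct positive integers, so $|c_{n,w}|\le C^j/j!^2$ if $w$ has length $j$. There are at most $C^j$ words of this length.

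Let $\varphi$ be holomorphic on $G$, and let $Z_1,\dots,Z_j$ be among the chosen root vectors. The Cauchy estimate for $\varphi(g\mathrm e^{t_1Z_1}\cdots \mathrm e^{t_jZ_j})$ on the polydisc $|t_i|\le r/j$ gives
\[
|Z_1\cdots Z_j\varphi(g)|\le j!\,(\mathrm e/r)^j\sup_{\ell(x)\le Cr}|\varphi(gx)| .
\]
For large $r$ the sum over $w$ is therefore dominated by a convergent geometric series. So for each compact set $Q\subseteq G$ there is a compact set $Q'$ with $\sup_Q|f*h|\le C\sup_{Q'}|f|\sup_{Q'}|h|$. Now apply Proposition~\ref{prop:growth}.
\end{proof}

\section{Continuity for $R>0$}\label{sec:positive}

Throughout this section $R>0$ and $\hbar\notin\Omega$.

\subsection{Symmetric orbits}

Let $\mathcal P_n$ be the space of all $f\in\Pol$ such that $w\mapsto f(k(\lambda+w))$ has degree at most $n$ on $\lie p^\perp$ for every $k\in K$. Put $Q=K\cdot\{\lambda+w\mid w\in\lie p^\perp,\ |w|\le1\}$. A polynomial of degree $n$ that is bounded by $1$ on the complex unit ball is bounded by $|w|^n$ outside it. With \eqref{eq:fibres} this gives
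\begin{equation}\label{eq:bernstein}
|f(z)|\le(C\jap z)^n\sup_Q|f|\qquad\text{for }f\in\mathcal P_n .
\end{equation}

\begin{lemma}\label{lemma:degree}
If the orbit is symmetric, then $\phi*\psi\in\mathcal P_{m+n}$ for $\phi\in\Sym^m(\lie g)$ and $\psi\in\Sym^n(\lie g)$.
\end{lemma}

\begin{proof}
The star product is the tensor product of the star products of the simple factors, so we may assume that $G$ is simple.

Suppose first that $\lie n^+$ is abelian. There is a dominant $H_0\in\lie h$ acting by $\pm1$ on $\lie n^\pm$ and by $0$ on $\lie l$. Every constituent $V_\gamma$ of $\Sym^m(\lie g)\otimes\Sym^n(\lie g)$ has $\gamma(H_0)\le m+n$. By invariance of the product it suffices to show $\Pol_\gamma\subseteq\mathcal P_{\gamma(H_0)}$. For $X\in\lie n^+$ the element $\mathrm e^X\lambda-\lambda\in\lie p^\perp$ depends linearly and bijectively on $X$. Moreover $\tr(\pi_\gamma(k\mathrm e^X)A)$ has degree at most $\gamma(H_0)$ in $X$, because $H_0$ vanishes on the image of $A$ and $X$ raises its eigenvalue by one. This settles the first case.

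Otherwise $G/P=\tilde G/\tilde P$ is one of the exceptions in Theorem~\ref{theo:aut}. Take $\tilde G$ simply connected, with a maximal compact subgroup $\tilde K$ containing the image of $K$. Rescaling $\lambda$ and $\hbar$ together, we may assume $\lambda=\omega_i$. By the Borel-Weil theorem $V_{\omega_i}$ is also a fundamental representation of $\tilde G$, and $\tilde\lambda=\jap{v_i^*,\,\cdot\,v_i}\in\tilde{\lie g}^*$ restricts to $\lambda$. Both compact orbits are identified with $G/P$. For $E\in\lie g$, the function $f_E$ and the vector field $\xi_E$ on $G/P$ are the same for both groups. The polynomials are also the same: $\tilde K$-finite functions are $K$-finite, and the $K$-finite functions are generated by the $f_E$.

By Lemma~\ref{lemma:symbols}, left multiplication by $\sigma(u)$ with $u\in\U(\lie g)$ is the same for the two star products. For all but countably many $\hbar$, every polynomial is of the form $\sigma(u)$; this is Karabegov's theorem \cite{Kar}, see also \cite[Sections 2.2 and 3]{ESW}. So the two products agree for these $\hbar$, and hence as rational functions of $\hbar$. Finally, restriction maps $\tilde\lambda+\tilde{\lie p}^\perp$ affinely and bijectively onto $\lambda+\lie p^\perp$. Thus the space $\mathcal P_{m+n}$ for $\tilde G$ lies in the one for $G$, and the first case applies.
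\end{proof}

\begin{theorem}\label{theo:symmetric}
If the orbit is symmetric, then $*_\hbar$ is continuous in the quotient-$T_R$-topology.
\end{theorem}

\begin{proof}
Let $\phi\in\Sym^m(\lie g)$ and $\psi\in\Sym^n(\lie g)$. Theorem~\ref{theo:zero} gives $\sup_Q|\phi*\psi|\le C^{m+n+1}\|\phi\|_1\|\psi\|_1$. By Lemma~\ref{lemma:degree}, \eqref{eq:bernstein}, \eqref{eq:sup} and $(m+n)!\le2^{m+n}m!\,n!$ we obtain
\[
p_\varepsilon(\phi*\psi)\le C_\varepsilon^{m+n+1}\,m!^R\,n!^R\,\|\phi\|_1\|\psi\|_1 .
\]
Sum over homogeneous parts, take the infimum over representatives, and use Proposition~\ref{prop:growth}.
\end{proof}

\subsection{A growth estimate forced by continuity}

For the converse we reduce to two situations. In both $G$ is simple.
\begin{itemize}
\item[(A)] The set $I$ has one element.
\item[(B)] The Dynkin diagram is a path with nodes $1,\dots,n$, where $n\ge2$, and $I=\{1,n\}$.
\end{itemize}
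Let $\theta$ be the highest root and $\kappa_i=\omega_i(H_\theta)$.

\begin{lemma}\label{lemma:nocancel}
In cases \textup{(A)} and \textup{(B)} we have $\sum_{i\in I}m_i\lambda_i\ne0$ for all integers $0\le m_i\le\kappa_i$ that are not all zero.
\end{lemma}

\begin{proof}
This is clear if only one $m_i$ is non-zero. In case (B) the pair $(\kappa_1,\kappa_n)$ is $(1,1)$ for types $A_n$, $B_n$, $C_n$, and it is $(1,2)$ up to order for $F_4$ and $G_2$. So the remaining sums are $\lambda(H_1+\dots+H_n)$ and $\lambda(H_\theta)$. Both arguments are coroots of roots that do not belong to $\lie l$.
\end{proof}

\begin{proposition}\label{prop:forced}
Assume \textup{(A)} or \textup{(B)}, and suppose that $*_\hbar$ is continuous in the quotient-$T_R$-topology. Then for all $E,Z\in\lie g$, $i\in I$ and $\eta>0$ there is $C$ such that, for $z=g\lambda$,
\[
|(\xi_Ef_Z)(z)|\le C\jap z^{2+\eta}\qquad\text{and}\qquad|\jap{g\omega_i,E}|\le C\jap z^{1+\eta}.
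\]
\end{proposition}

\begin{proof}
Both expressions are linear and $K$-equivariant, and the $K$-conjugates of a highest root vector span $\lie g$. So let $E$ be a highest root vector. Then $\Delta_i$ is a polynomial in $s$ of degree at most $\kappa_i$, with coefficients in $\Pol$. Write
\[
\Delta_i(s,z)=\prod_{\mu=1}^{\kappa_i}\big(1+s\,r_{i\mu}(z)\big),\qquad r(z)=\max_{i\in I,\,\mu}|r_{i\mu}(z)| .
\]
The function $r$ has polynomial growth. Let $d_0$ be the infimum of all $d\ge1$ with $r(z)=O(\jap z^d)$.

\emph{Step 1.} We show that for all $d'>d_0$, $j\ge0$ and $Z\in\lie g$,
\begin{equation}\label{eq:iterates}
|(\xi_E^jf_Z)(z)|=O(\jap z^{1+jd'}).
\end{equation}
Write $d'=d+\eta$ with $d>d_0$ and $\eta>0$. Put $\sigma(\mathrm e^{sE})=\sum_js^j\sigma_j$ and $\Theta(s,z)=(\mathrm e^{s\xi_E}f_Z)(z)$. By \eqref{eq:exp} and \eqref{eq:flow}, both series converge on a disc $|s|\le c\jap z^{-d}$. There they satisfy
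\begin{equation}\label{eq:apriori}
C^{-1}\le|\sigma(\mathrm e^{sE})(z)|\le C,\qquad|\Theta(s,z)|\le C\jap z^A
\end{equation}
for some $A\geq1$. In particular $|\sigma_j(z)|\le C(C\jap z^d)^j$.

By continuity there is $\delta>0$ with $p_1(f*h)\le Cp_\delta(f)p_\delta(h)$. From \eqref{eq:sup} we get
\[
p_\delta(\sigma_j)\le C^{j+1}(j+1)^{dRj},\qquad p_\delta(f_Z^n)\le C^nn^{Rn}\quad(n\geq1),
\]
where $f_Z^n$ is the pointwise power. Fix $z$, put $t=\jap z$ and choose $n=\lceil t^{1/R}\rceil$. Let $b_j=(\sigma_j*f_Z^n)(z)$. Since $\xi_E$ is a derivation, \eqref{eq:exp} gives
\[
\sum_jb_js^j=\sigma(\mathrm e^{sE})(z)\,\Theta(s,z)^n .
\]
Put $M=2A/\eta$. We have $\exp(|z|^{1/R})\le \mathrm e^n$ and $n^R\le2^Rt$. So the continuity estimate gives the first of the following bounds, and Cauchy's estimate with \eqref{eq:apriori} gives the second:
\[
|b_j|\le(Ct)^n(Ct^d)^j\quad\text{for }j\le Mn,\qquad
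|b_j|\le(Ct^A)^n(Ct^d)^j\quad\text{for all }j .
\]
The constants do not depend on $z$. Let $|s|\le t^{-d-\eta}$, with $t$ so large that $Ct^{-\eta}\le\min\{\frac12,t^{-\eta/2}\}$ and $t^{-\eta}\le c$. The terms with $j\le Mn$ contribute at most $2(Ct)^n$. The remaining terms contribute at most $2(Ct^A)^nt^{-\eta Mn/2}=2C^n$. Taking $n$-th roots and using \eqref{eq:apriori}, we find
\[
|\Theta(s,z)|\le C\jap z\qquad\text{for }|s|\le\jap z^{-d'}\text{ and }\jap z\text{ large}.
\]
Cauchy's estimate now yields \eqref{eq:iterates}.

\emph{Step 2.} We show that $d_0=1$. For $Z=E$, formula \eqref{eq:flow} reads $\Theta=\sum_{i,\mu}\lambda_ir_{i\mu}/(1+sr_{i\mu})$. So \eqref{eq:iterates} says that the weighted power sums satisfy
\[
\Sigma_j:=\sum_{i,\mu}\lambda_ir_{i\mu}^j=O(\jap z^{1+(j-1)d'})\qquad(j\ge1).
\]
Let $N=\sum_{i\in I}\kappa_i$. Suppose that complex numbers $r_{i\mu}$ satisfy $\Sigma_1=\dots=\Sigma_N=0$. Each non-zero value among them occurs with a total weight $\sum_im_i\lambda_i$, which is non-zero by Lemma~\ref{lemma:nocancel}. By the Vandermonde determinant there is no such value, so all $r_{i\mu}$ vanish. Homogeneity and compactness then give
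\[
r(z)\le C\max_{1\le j\le N}|\Sigma_j|^{1/j}\le C\jap z^{\,d'-(d'-1)/N}.
\]
The last exponent is at least $1$. Letting $d'$ decrease to $d_0$, we get $d_0\le d_0-(d_0-1)/N$. Hence $d_0=1$.

The first assertion is now \eqref{eq:iterates} with $j=1$. The second follows from $\jap{g\omega_i,E}=\partial_s\Delta_i(0,z)=\sum_\mu r_{i\mu}(z)$.
\end{proof}

\subsection{Non-symmetric orbits}

\begin{lemma}\label{lemma:B}
In case \textup{(B)} the product is not continuous in the quotient-$T_R$-topology.
\end{lemma}

\begin{proof}
Suppose it is. Identify $\lie g^*$ with $\lie g$ by the Killing form, so that $\lambda,\omega_1\in\lie h$ and $\lie p^\perp=\lie n^+$. Consider the polynomial map $x\lambda\mapsto x\omega_1$, $x\in N^+$, on $\lambda+\lie n^+$. By Proposition~\ref{prop:forced} it is affine, say $\lambda+w\mapsto\omega_1+\Lambda w$ with $\Lambda\colon\lie n^+\to\lie n^+$ linear. Since $[x\omega_1,x\lambda]=0$, we have
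\[
[\omega_1,w]+[\Lambda w,\lambda]=0\qquad\text{and}\qquad[\Lambda w,w]=0 .
\]
The first identity says that $\Lambda X_\alpha=\frac{(\alpha,\omega_1)}{(\alpha,\lambda)}X_\alpha$ for all roots $\alpha$ of $\lie n^+$. Take $\alpha=\alpha_1$ and $\beta=\alpha_2+\dots+\alpha_n$. Both are roots of $\lie n^+$, and $\alpha+\beta$ is a root. We have $\Lambda X_\beta=0$, while $\Lambda X_\alpha$ is a non-zero multiple of $X_\alpha$. So $[\Lambda w,w]\ne0$ for $w=X_\alpha+X_\beta$, a contradiction.
\end{proof}

In case (A) we use Bochner's normal coordinates \cite{Boc}. For these coordinates on flag manifolds see also \cite{LMZ}.

\begin{lemma}\label{lemma:A}
In case \textup{(A)}, if the product is continuous in the quotient-$T_R$-topology, then $G/P$ is a Hermitian symmetric space.
\end{lemma}

\begin{proof}
We may assume $\lambda=\omega_i$. For $(x,y)\in N^+\times N^-$ near the identity put
\[
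\Phi(x,y)=\log\jap{v_i^*,x^{-1}yv_i}.
\]
For $x^{-1}=y^*$ this is $\log\|yv_i\|^2$, with $v_i$ a unit vector. It is a potential of the $K$-invariant K\"ahler metric on $G/P\subseteq\mathbb P(V_{\omega_i})$. Choose bases $X_a$ of $\lie n^+$ and $Y_a$ of $\lie n^-$, and use the coordinates
\[
w_a(x)=\partial_t\Phi(x,\mathrm e^{tY_a})|_{t=0}=f_{Y_a}(x\lambda),\qquad
w'_a(y)=\partial_t\Phi(\mathrm e^{tX_a},y)|_{t=0}.
\]
The $w_a$ are linear coordinates on $N^+\lambda=\lambda+\lie p^\perp$. Since $\Phi(x,e)=\Phi(e,y)=0$, the expansion by bidegree in $(w,w')$ has the form
\[
\Phi=\Phi_{1,1}+\sum_{p,q\ge2}\Phi_{p,q},
\]
with $\Phi_{1,1}$ non-degenerate. So, up to a linear change, these are Bochner coordinates. In such coordinates the covariant derivative of the curvature at the origin is given by the coefficients of $\Phi_{3,2}$ and their complex conjugates.

Let $E\in\lie n^-$ and write $\mathrm e^{sE}x=x_sp_s$ with $x_s\in N^+$ and $p_s\in LN^-$. Then $\Phi(x_s,\mathrm e^{sE}y)-\Phi(x,y)$ does not depend on $y$. Let $W$ and $W'$ be the vector fields generating $x\mapsto x_s$ and $y\mapsto \mathrm e^{sE}y$. It follows that $(W+W')\Phi$ does not depend on $y$. Its part of bidegree $(3,1)$ gives
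\[
\Phi_{1,1}(W_3(w),w')+\partial_{W'(0)}\Phi_{3,2}=0,
\]
where $W_3$ is the cubic part of $W$.

We have $x^{-1}\partial_sx_s|_{s=0}=E_x^+$, so $W=-\xi_E$ on $N^+\lambda$. By Proposition~\ref{prop:forced}, the polynomials $Ww_a=-\xi_Ef_{Y_a}$ have degree at most two in $w$. Thus $W_3=0$. As $E$ varies, $W'(0)$ takes all values, so $\Phi_{3,2}=0$. The curvature is therefore parallel at one point, and by homogeneity everywhere. Being compact and simply connected, $G/P$ is a Hermitian symmetric space.
\end{proof}

\begin{theorem}\label{theo:nonsymmetric}
If $*_\hbar$ is continuous in the quotient-$T_R$-topology for one $R>0$ and one $\hbar\notin\Omega$, then the orbit is symmetric.
\end{theorem}

\begin{proof}
Continuity passes to every $\Orbc_J$. Indeed, the inclusion $\Sym(\lie g_J)\to\Sym(\lie g)$ is $T_R$-continuous and its image is $Z_J$-invariant. Restriction to $\Orbc_J$ is continuous by Proposition~\ref{prop:growth}. So Lemma~\ref{lemma:levi} applies.

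If a component of the Dynkin diagram contained two elements of $I$, choose two at minimal distance and let $J$ be the path joining them. This would contradict Lemma~\ref{lemma:B}. Hence each component contains at most one element of $I$. Lemma~\ref{lemma:A}, applied to the components that meet $I$, shows that $G/P$ is a product of Hermitian symmetric spaces.
\end{proof}

Main Theorem~\ref{main:range} now follows from Propositions~\ref{prop:growth} and~\ref{prop:poles} and Theorems~\ref{theo:zero}, \ref{theo:symmetric} and~\ref{theo:nonsymmetric}.

\begin{remark}
The obstruction comes from measuring size by polynomial degree. On any orbit the product is continuous for the norms $\sum_\gamma\hgt(\gamma)!^R\,C^{\hgt\gamma}\|f_\gamma\|_2$, $C\ge1$, where $f_\gamma$ is the component of $f$ in $\Pol_\gamma$. Indeed, let $f\in\Pol_\gamma$, $h\in\Pol_{\gamma'}$ and $n=\hgt\gamma+\hgt\gamma'$. Theorem~\ref{theo:zero} and \eqref{eq:schur} give $\|f*h\|_2\le C^{n+1}\|f\|_2\|h\|_2$. Moreover $f*h$ has polynomially many components, all of height at most $n$.
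\end{remark}

\section{Optimality of the quotient-$T_0$-topology}\label{sec:optimal}

Fix $\hbar\notin\Omega$. Let $\tau$ be a locally convex topology on $\Pol$ that is defined by $K$-invariant seminorms and makes $*_\hbar$ continuous. All seminorms in this section are $K$-invariant and $\tau$-continuous. We assume that there are a seminorm $q_0$ and a constant $C_0\ge1$ with
\begin{equation}\label{eq:H}
\|f\|_2\le C_0^{|\gamma|}q_0(f)\qquad\text{for all }\gamma\text{ and all }f\in\Pol_\gamma .
\end{equation}
This holds if a Sobolev norm of any real order is continuous. It also holds if evaluation at one point of $\Orb$ is continuous, since then $\|\cdot\|_\infty$ is continuous by invariance. The quotient-$T_0$-topology has all these properties. So Main Theorem~\ref{main:optimal} is a consequence of the following statement.

\begin{theorem}\label{theo:optimal}
Under these assumptions, $\tau$ is at least as fine as the quotient-$T_0$-topology.
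\end{theorem}

Integration against characters gives $q(f_\gamma)\le D_\gamma q(f)$ for every seminorm $q$. Combine this with \eqref{eq:schur} and \eqref{eq:H}. After multiplying $q_0$ by a constant, we get $C_1\geq1$ such that for all real $b\geq0$
\begin{equation}\label{eq:Hsup}
\|f\|_\infty\le C_1^bq_0(f)\qquad\text{for }f\in\bigoplus_{|\gamma|\le b}\Pol_\gamma .
\end{equation}

\subsection{Estimates along embedded spheres}

For $i\in I$ write $G_i=G_{\{i\}}\cong\mathrm{SL}(2,\C)$ and $K_i=K\cap G_i$. The orbit $K_i\lambda$ is a 2-sphere. The point of the next lemma is that $C_1$ does not depend on $t$.

\begin{lemma}\label{lemma:spheres}
For every $i\in I$ and $t>0$ there is a seminorm $q$ such that
\[
|f(kg)|\le C_1^{|\gamma|}q(f)
\]
for all $\gamma$, all $f\in\Pol_\gamma$, all $k\in K$ and all $g\in G_i$ with $\ell(g)\le t$.
\end{lemma}

\begin{proof}
We first compute in $\Pol(G_i\lambda)=\bigoplus_n\mathcal H_n$. Here $\mathcal H_n$ is the irreducible $K_i$-module of spherical harmonics of degree $n$. Let $X$ be the standard upper triangular generator of $\lie{sl}_2$, and let $a(g)$ be the upper left entry of $g^{-1}Xg$. Then $a^n\in\mathcal H_n$ and $\|a\|_\infty=\frac12$. By \eqref{eq:exp}, $\sigma(\mathrm e^{sX})=(1+sa)^{\nu_i}$. Thus
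\[
\sigma(X^n)=[\nu_i]_n\,a^n,\qquad[\nu_i]_n=\nu_i(\nu_i-1)\cdots(\nu_i-n+1).
\]
Since $\hbar\notin\Omega$, we have $\nu_i\notin\mathbb N_0$, so $c^nn!\le|[\nu_i]_n|\le C^nn!$. The $m$-th star power of $\sigma(X^n)$ is $\sigma(X^{mn})$. Using $(mn)!/n!^m\ge(m/\mathrm e)^{mn}$, we obtain
\begin{equation}\label{eq:powers}
\|(a^n)^{*m}\|_\infty=\frac{|[\nu_i]_{mn}|}{|[\nu_i]_n|^m}\,2^{-mn}\ge(c_1m)^{mn},
\end{equation}
with $c_1>0$ independent of $m$ and $n$.

By invariance it suffices to prove the lemma for $k=e$. Averaging over $Z_{\{i\}}$ does not change $f|_{G_i}$ and does not increase any seminorm. So assume that $f\in\Pol_\gamma$ is $Z_{\{i\}}$-invariant, and write $f|_{G_i}=\sum_n\varphi_n$ with $\varphi_n\in\mathcal H_n$.

Fix $n$ with $\varphi_n\ne0$. There is a rank one operator of norm one on $\mathcal H_n$ that sends $\varphi_n$ to $\varkappa a^n$, where $\varkappa=\|\varphi_n\|_2/\|a^n\|_2\ge\|\varphi_n\|_2$. By Schur orthogonality this operator, extended by zero on the other $\mathcal H_j$, is given by integrating the $K_i$-action against a function of $L^2$-norm $\sqrt{2n+1}$. Applying the same integral to $f$ gives a $Z_{\{i\}}$-invariant $f'\in\Pol_\gamma$ with
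\[
f'|_{G_i}=\varkappa a^n,\qquad q(f')\le\sqrt{2n+1}\,q(f)\quad\text{for every seminorm }q .
\]

By continuity of the product, for each $m\geq1$ there is a seminorm $q_m$ with $q_0(h^{*m})\le q_m(h)^m$ for all $h\in\Pol$. All components of $(f')^{*m}$ have highest weights of norm at most $m|\gamma|$. Lemma~\ref{lemma:levi}, \eqref{eq:powers} and \eqref{eq:Hsup} now give
\[
\varkappa^m(c_1m)^{mn}\le\|(f')^{*m}\|_\infty\le C_1^{m|\gamma|}q_m(f')^m .
\]
Therefore
\[
\|\varphi_n\|_2\le\sqrt{2n+1}\,(c_1m)^{-n}\,C_1^{|\gamma|}q_m(f).
\]
By \eqref{eq:schur} for $G_i$, we have $|\varphi_n(g)|\le C_t^{n+1}\|\varphi_n\|_2$ when $\ell(g)\le t$. Choose $m$ with $c_1m\ge2C_t$ and sum over $n$. The lemma follows, with $q$ a multiple of $q_m$.
\end{proof}

\subsection{From spheres to the whole orbit}

\begin{lemma}\label{lemma:liouville}
For every $M\ge1$ there is a seminorm $q$ such that $M^{|\gamma|}\|f\|_2\le q(f)$ for all $\gamma$ and all $f\in\Pol_\gamma$.
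\end{lemma}

\begin{proof}
Suppose this fails for some $M$. For $n\in\mathbb N$ let $q^{(n)}$ be the sum of $nq_0$ and of the seminorms from Lemma~\ref{lemma:spheres} for $t=n$ and all $i\in I$. Then there are $f_n\in\Pol_{\gamma_n}$ with
\[
\|f_n\|_2=1,\qquad q^{(n)}(f_n)\le M^{|\gamma_n|}.
\]
By \eqref{eq:H} we have $n\le(C_0M)^{|\gamma_n|}$, so $|\gamma_n|\to\infty$. Write $f_n(g)=\tr(\pi_{\gamma_n}(g)A_n)$, and for large $n$ define
\[
u_n(g)=|\gamma_n|^{-1}\log N_{f_n}(g).
\]
By \eqref{eq:schur}, $u_n$ is plurisubharmonic and right $L$-invariant. It satisfies $u_n(e)=0$ and
\[
|u_n(xg)-u_n(g)|\le\ell(x)\qquad(x,g\in G).
\]
By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a function $u$ with the same properties. By Lemma~\ref{lemma:spheres}, $u\le\log(C_1M)$ on $G_i$ for every $i\in I$.

Let $X$ be a root vector for $\pm\alpha_i$ with $i\in I$, and let $x\in G$. The function $s\mapsto u(x\mathrm e^{sX})$ is subharmonic on $\C$ and bounded above by $\ell(x)+\log(C_1M)$. By Liouville's theorem it is constant. So $u$ is invariant under right multiplication by these root subgroups. Together with $L$ they generate $G$, and hence $u\equiv0$.

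On the other hand, fix a strictly dominant $H\in\mathrm i\lie t$, so that $\gamma(H)\ge c|\gamma|$ for all dominant $\gamma$. Schur orthogonality gives
\[
\int_KN_{f_n}(\mathrm e^Hk)^2\,\mathrm dk=\frac{\|\pi_{\gamma_n}(\mathrm e^H)\|_{\mathrm{HS}}^2\,\|A_n\|_{\mathrm{HS}}^2}{D_{\gamma_n}^2}\ge\frac{\mathrm e^{2\gamma_n(H)}}{D_{\gamma_n}} .
\]
Since $D_\gamma$ grows polynomially, the maximum of $u$ on the compact set $\mathrm e^HK$ is at least $c>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:optimal}]
Let $t>0$, put $M=\mathrm e^{t+1}$ and take $q$ from Lemma~\ref{lemma:liouville}. For $f\in\Pol$ and $\ell(g)\le t$, \eqref{eq:schur} gives
\[
|f(g)|\le\sum_\gamma D_\gamma \mathrm e^{t|\gamma|}M^{-|\gamma|}q(f_\gamma)\le\Big(\sum_\gamma D_\gamma^2\,\mathrm e^{-|\gamma|}\Big)q(f).
\]
The series converges, so Proposition~\ref{prop:growth} finishes the proof.
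\end{proof}

\begin{corollary}\label{cor:maximal}
Let $\mathscr B\supseteq\Pol$ be a complete barrelled space, for instance a Fr\'echet space, that is continuously included in the distributions on $\Orb$. Assume that $K$ acts continuously on $\mathscr B$ by translations, and that $*_\hbar$ extends to a continuous product on $\mathscr B$ for some $\hbar\notin\Omega$. Then $\mathscr B\subseteq\Hol(\Orbc)$, and the inclusion is continuous.
\end{corollary}

\begin{proof}
Since $K$ is compact, the topology of $\mathscr B$ is defined by invariant seminorms. For a distribution $f$ the numbers $\|f_\gamma\|_2$ grow at most polynomially. By the Banach-Steinhaus theorem, $\sup_\gamma2^{-|\gamma|}\|f_\gamma\|_2$ is a continuous seminorm on $\mathscr B$, which gives \eqref{eq:H}.

The $K$-finite vectors are dense in $\mathscr B$, and $K$-finite distributions are polynomials. By Theorem~\ref{theo:optimal}, the identity of $\Pol$ extends to a continuous map $\mathscr B\to\Hol(\Orbc)$. By density, composing it with the restriction to $\Orb$ gives back the inclusion of $\mathscr B$ into the distributions.
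\end{proof}

\begin{remark}
Corollary~\ref{cor:maximal} rules out $\mathscr C^\infty(\Orb)$, the real analytic functions on $\Orb$, and the holomorphic functions on any connected $K$-invariant Stein neighbourhood of $\Orb$ other than $\Orbc$ itself. We do not know whether condition \eqref{eq:H} in Theorem~\ref{theo:optimal} can be replaced by the mere assumption that $\tau$ is Hausdorff. Also, the proof uses the compactness of $K$, and we make no optimality claim for topologies adapted to non-compact real forms.
\end{remark}

\end{document}
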